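# STABLE MAPS TO FLAG SPACES AND THE UNIVERSAL CURVE

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Quantum cohomology is built from intersection numbers on Kontsevich's spaces of stable maps [K]. In genus zero the strata of these spaces are indexed by trees, so the study of their topology leads to sums over trees. We begin with the geometry that suggests our way of evaluating such a sum.

**0.1. Definition.** *A stable map of genus zero to a projective variety $W$ consists of a connected projective nodal curve $C$ of arithmetic genus zero, distinct smooth points $x_1,\dots,x_k$ on it, and a morphism $f:C\to W$. Each geometric component contracted by $f$ must contain at least three points which are marked or singular.*

The stable maps with given $k$ and $\beta=f_*[C]$ form an algebraic stack $\overline{\mathcal M}_{0,k}(W,\beta)$ of finite type. For this and the next statement see [BM].

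**0.2. Theorem.** *If $\beta\ne0$ or $k\ge3$, forgetting the last point identifies $\overline{\mathcal M}_{0,k+1}(W,\beta)$ with the universal curve over $\overline{\mathcal M}_{0,k}(W,\beta)$.*

For a flag space $W=G/P$, Manin [M2] assembled the virtual classes of the strata into a series $\Phi_W$ and calculated it, extending the results of [G] and [M1] on $\overline M_{0,k}$. His Theorem 2.2 gives a functional equation for an auxiliary series $\varphi$, a quadratic expression for $\Phi_W$ in terms of $\varphi$, and a formula for $\partial\Phi_W/\partial t$. The purpose of this note is to prove that theorem more simply.

The earlier arguments known to us rest on the principle that a sum over trees is the critical value of a formal potential, that is, a Legendre transform. In [M2] this principle is quoted. It can be proved combinatorially ([BLL], [JKM]) or approached through the Burgers equation [Z]. Getzler and Pandharipande [GP] proved an equivariant form for maps to $\mathbf P^n$, and Bagnarol [Ba] extended it to other targets. Once the principle is granted, one still has to sum the potential and eliminate a binomial power between the critical equation and the critical value. Manin then obtains the last formula by implicit differentiation.

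We need neither the principle nor these calculations. We let $\varphi$ count trees with a distinguished tail, the root. One can regard the root as an ordinary tail, delete it, or delete it together with its vertex. *The three resulting expressions for $\varphi$ are the three identities of the theorem.* The only tools are the orbit–stabilizer formula and the binomial series.

The first and third operations, and the cutting of an edge, are standard in the enumeration of trees [BLL]. The second imitates Theorem 0.2. When $W$ is a point, the universal curve is the source of Keel's recursion [Ke]; see [AKS] for a proof by counting points and [EB] for a version in cobordism. We borrow this idea. Our observation is that, for every $W$, it yields Manin's quadratic formula directly, including the terms without marked points.

The proof occupies 2.2 and uses no result from the literature. A supplement, 2.4, applies the same argument to actual stable maps over a finite field and shows what $\Phi_W$ counts. Theorem 0.2 is invoked only there.

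## §1. Stable trees and their weights

**1.1. Coefficients.** Let $V\mapsto[V]$ be an additive and multiplicative invariant of varieties with values in a commutative $\mathbf Q$-algebra $\mathcal R$. Put $L=[\mathbf P^1]-1$. As the definitions of [M2] require, we assume that $[W]$ and $[PGL(2)]=(L+1)L(L-1)$ are invertible.

The effective curve classes on $W=G/P$ form a free commutative monoid $B$ of finite rank. We work in the ring $\mathcal R[[t,z]]$ of series in the monomials $t^kz^\beta$, $\beta\in B$, and denote by $I$ the ideal of series without constant term. Put

$$
N_\beta=\frac{[\mathrm{Map}_\beta(\mathbf P^1,W)]}{[W][PGL(2)]},\qquad
e=(L+1)L(L-1)\sum_{\beta\in B}N_\beta z^\beta. \tag{1.1}
$$

In the notation of [M2], $N_\beta=N(W,\beta)$ and $e=E(W,z)/[W]$.

We write $(x)_n=x(x-1)\cdots(x-n+1)$, so that $(1+y)^L=\sum_n(L)_n\,y^n/n!$ for $y\in I$. Since $\mathrm{Map}_0(\mathbf P^1,W)=W$, we have $N_0\,(L+1)_3=1$. Nothing else about the $N_\beta$ enters the proof.

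**1.2. Trees.** Consider a finite non-empty tree with a class $\beta_v\in B$ and a finite set of *tails* at each vertex $v$. Tails are not numbered, and isomorphisms may permute them. Let $n_v$ be the total number of edges and tails at $v$. We call this structure $T$ a *stable tree* if $n_v\ge3$ whenever $\beta_v=0$. If $T$ has $k$ tails, its *weight* is

$$
w(T)=t^k\prod_v N_{\beta_v}z^{\beta_v}\,(L+1)_{n_v}. \tag{1.2}
$$

We have $\sum_v(n_v-2)=k-2$. A vertex of class zero contributes at least $1$ to this sum. The other vertices contribute at least $-2$ each, and their number is bounded in terms of $\beta=\sum\beta_v$. Hence only finitely many stable trees have given $k$ and $\beta$, and $\beta=0$ forces $k\ge3$.

**1.3. Counting with automorphisms.** The sign $\sum'_X$ will mean a sum over isomorphism classes in which the term of $X$ is divided by $|\mathrm{Aut}\,X|$. Such a sum over ordered tuples, with multiplicative weights, is the product of the individual sums.

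If a finite set $S(X)$ is canonically attached to each $X$, then for any isomorphism invariant $h$ of pairs $(X,s)$, $s\in S(X)$, we have

$$
{\sum_{(X,s)}}'\,h(X,s)={\sum_X}'\sum_{s\in S(X)}h(X,s). \tag{1.3}
$$

Indeed, the orbit of $s$ under $\mathrm{Aut}\,X$ has $|\mathrm{Aut}\,X|/|\mathrm{Aut}(X,s)|$ elements.

## §2. Calculation of the generating function

**2.1. The problem.** The series (2.1) of [M2] is

$$
\Phi_W(t,z)=[W]\sum_{\tau/(iso)}\frac1{|\mathrm{Aut}\,\tau|}\sum_{\mu}\prod_{v}
\frac{t^{k_v}}{k_v!}\,N_{\beta_v}z^{\beta_v}\,(L+1)_{|v|+k_v}. \tag{2.1}
$$

Here $\tau$ is a tree without tails, $|v|$ is the valency of a vertex, and $\mu$ runs over the markings $v\mapsto(\beta_v,k_v)\in B\times\mathbf Z_{\ge0}$ such that $|v|+k_v\ge3$ whenever $\beta_v=0$.

Attaching $k_v$ tails to each $v$ turns $(\tau,\mu)$ into a stable tree with $|\mathrm{Aut}(\tau,\mu)|\prod k_v!$ automorphisms. By (1.3), the series to be calculated is therefore

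$$
F:=\frac{\Phi_W}{[W]}={\sum_T}'\,w(T). \tag{2.2}
$$

The following is Theorem 2.2 of [M2], with denominators cleared and two misprints corrected (see 2.3 a).

**2.2. Theorem.** *The equation*

$$
e\,(1+t+\varphi)^L=1+Lt+L^2\varphi \tag{2.3}
$$

*has exactly one root $\varphi\in I$. Modulo $I^2$ this root equals $(L+1)\sum N_\beta z^\beta$, summed over indecomposable $\beta$. Moreover,*

$$
(L+1)F=\varphi-\frac L2\,\varphi^2-\frac{t^2}2, \tag{2.4}
$$

$$
\frac{\partial F}{\partial t}=\varphi. \tag{2.5}
$$

**Proof.** A *rooted tree* is a stable tree with a distinguished tail, the root. Its weight is given by (1.2), with the root counted in $n_v$ but not in $k$. *Define* $\varphi$ as the sum $\sum'$ of the weights of all rooted trees. By 1.2, $\varphi\in I$. We evaluate this sum in three ways. All correspondences below are canonical, so they preserve automorphism groups.

a) *Regard the root as an ordinary tail.* A stable tree with $k$ tails offers $k$ choices of a root. Hence (1.3) gives (2.5).

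b) *Delete the root.* Let $T$ be a stable tree with $k$ tails, $m$ edges and $m+1$ vertices. We can attach a root to a vertex $v$, which multiplies the weight by $L+1-n_v$. We can also attach it to a new vertex of class zero placed in the middle of an edge or a tail, which multiplies the weight by $N_0(L+1)_3=1$. Since $\sum n_v=2m+k$, these factors add up to

$$
\sum_v(L+1-n_v)+m+k=L+1+Lm.
$$

Conversely, a rooted tree determines both $T$ and the place of attachment. Delete the root; if its vertex becomes unstable, erase that vertex and fuse the two remaining edges or tails. This fails only when both are tails, that is, for the one-vertex tree of class zero with a root and two other tails. That tree contributes $t^2/2$. By (1.3),

$$
\varphi=\frac{t^2}2+{\sum_T}'\,(L+1+Lm)\,w(T).
$$

A stable tree with a chosen oriented edge is the same as an ordered pair of rooted trees: cut the edge. Thus $\sum'_T 2m\,w(T)=\varphi^2$, and the last display is (2.4).

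c) *Delete the root together with its vertex.* Suppose this vertex has class $\beta$ and carries $n$ edges and tails besides the root. Order them in one of the $n!$ ways. Each is either a tail, contributing $t$, or an edge, which becomes the root of an arbitrary rooted tree and contributes $\varphi$. Stability excludes only $\beta=0$, $n\le1$. Hence

$$
\varphi=\sum_{(\beta,n)\ne(0,0),(0,1)}N_\beta z^\beta\,(L+1)_{n+1}\,\frac{(t+\varphi)^n}{n!}. \tag{2.6}
$$

As $(L+1)_{n+1}=(L+1)(L)_n$, this equation is equivalent to

$$
L(L-1)\varphi=e\,(1+t+\varphi)^L-1-L(t+\varphi),
$$

which is (2.3).

Finally, every term of (2.6) with $n\ge1$ has $\beta\ne0$ or $n\ge2$. So two roots in $I$ which agree modulo $I^r$ agree modulo $I^{r+1}$, and the root is unique. Reading (2.6) modulo $I^2$ gives the stated congruence. ∎

**2.3. Comments and supplements.**

a) *Normalization.* In the statement printed in [M2], formulas (2.4) and (2.5) have $\Phi_W$ in place of $\Phi_W/[W]$, and the congruence lacks the factor $L+1=[\mathbf P^1]$. The proof given there produces both factors, and both are necessary. The congruence is forced by (2.3), as we have just seen. Also, at $z=0$ the series (2.1) begins with $[W]t^3/6$, while the root of (2.3) begins with $t^2/2$.

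b) *The universal differential equation.* The $t$-derivative of (2.4) is

$$
(1-L\varphi)\,\varphi_t=(L+1)\varphi+t.
$$

Manin drew attention to the absence of $W$ from this equation. Step b) explains it. The factor $L+1+Lm$ is the class of a tree of $m+1$ projective lines, that is, of a fibre of the universal curve. This class does not depend on the map to $W$.

c) *Euler characteristics.* Write the weight of a vertex of class zero as $(L-2)_{n_v-3}$. Then the proofs of (2.4), (2.5) and (2.6) hold for arbitrary elements $L$ and $N_\beta$ ($\beta\ne0$) of $\mathcal R$, with no invertibility assumption. For $L=1$, equation (2.6) reads

$$
(1+t+\varphi)\log(1+t+\varphi)=2\varphi+t-X(1+t+\varphi),\qquad X=2\sum_{\beta\ne0}N_\beta z^\beta.
$$

This is (2.16) of [M2], which was obtained there by a passage to the limit.

**2.4. Counting points.** In [M2] the definition (2.1) is motivated by an orbifold class satisfying $[V/\Gamma]=[V]/|\Gamma|$ for free actions of finite groups. This rule is not a hypothesis of the theorem. Nor can it be imposed literally, since $\mathbf C^*/\{\pm1\}\cong\mathbf C^*$ would force $L=1$. Steps b) and c), performed on curves, give an unconditional interpretation.

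Let $G$ be split over the field $\mathbf F_L$ with $L$ elements, and let $[V]=|V(\mathbf F_L)|$. Put

$$
\widetilde F=\frac1{[W]}\,{\sum}'\,\frac{t^k}{k!}z^\beta,\qquad
\psi=\frac{\partial\widetilde F}{\partial t},
$$

where the sum is over all stable maps of genus zero to $W$ defined over $\mathbf F_L$. The group $G(\mathbf F_L)$ is transitive on $W(\mathbf F_L)$ by the Bruhat decomposition. So $\psi$ counts stable maps with an extra marked point, the root, sent to any prescribed rational point of $W$.

For $d\ge2$, let $\psi_d$ be the series $\psi$ of the field $\mathbf F_{L^d}$, with $t=0$ and with $z^\beta$ replaced by $z^{d\beta}$. Let $\nu_d$ be the number of closed points of degree $d$ on $\mathbf A^1$ over $\mathbf F_L$. Call a stable map *split* if all geometric components of its curve are defined over $\mathbf F_L$.

**2.4.1. Proposition.** *We have*

$$
e\,(1+t+\psi)^L\prod_{d\ge2}(1+\psi_d)^{\nu_d}=1+Lt+L^2\psi, \tag{2.7}
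$$

$$
(L+1)\widetilde F=\psi-\frac L2\,(\psi^2-\psi_2)-\frac{t^2}2. \tag{2.8}
$$

*The contribution of the split maps to $[W]\widetilde F$ is exactly $\Phi_W$.*

**Proof.** The component containing the root admits $L(L-1)$ isomorphisms with $\mathbf P^1$ taking the root to $\infty$. Once one is chosen, a rooted map consists of a map $f:\mathbf P^1\to W$ with prescribed $f(\infty)$, counted by $e$, and of whatever is placed at the closed points $x\in\mathbf A^1$.

A rational point carries nothing, a marked point, or a rooted map whose root goes to $f(x)$. This gives the factor $1+t+\psi$. A point of degree $d\ge2$ carries nothing or a rooted map over its residue field. Such a map has no further marked points, since these must be rational, and its class is counted $d$ times. This gives $1+\psi_d$. The unstable configurations have constant $f$ and at most one occupied geometric point of $\mathbf A^1$. They contribute $1+L(t+\psi)$, while the stable ones contribute $L(L-1)\psi$. This proves (2.7).

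By Theorem 0.2, the series $\psi-t^2/2$ is obtained from $\widetilde F$ by inserting the factor $|C(\mathbf F_L)|$ in each term. Let $a$ and $b$ be the numbers of rational nodes of $C$ whose branches are rational and conjugate, respectively. The fixed locus of Frobenius on the dual tree is non-empty and connected. It is either a subtree with $a$ edges, and then $b=0$, or the midpoint of one edge, and then $a=0$, $b=1$ and $C$ has a single rational point. In both cases

$$
|C(\mathbf F_L)|=L+1+L(a-b).
$$

Choose a rational node and one of its two branches, and cut there. A node of the first kind gives an ordered pair of rooted maps. A node of the second kind gives one rooted map over $\mathbf F_{L^2}$, with no further marked points and with root sent to $W(\mathbf F_L)$. So inserting the factors $2a$ and $2b$ in $\widetilde F$ yields $\psi^2$ and $\psi_2$. This proves (2.8).

The same arguments apply to split maps alone. For these, no point of degree $d\ge2$ is occupied and $b=0$. We obtain (2.3) and (2.4), and the last assertion follows from the uniqueness in Theorem 2.2. ∎

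Formulas (2.7) and (2.8) are point-counting counterparts of the recursions of [GP] and [Ba], without the action of the symmetric groups. The correction terms do matter. For $W=\mathbf P^1$, where $e=(1-Lz)/(1-L^2z)$, the coefficient of $t^0z^2$ is $L^2+L+1$ in $[W]\widetilde F$ and $L^2+(L+1)/2$ in $\Phi_W$.

## References

[AKS] N. Amburg, E. Kreines, G. Shabat. *Poincaré polynomial for the moduli space $\overline{\mathcal M_{0,n}}(\mathbb C)$ and the number of points in $\overline{\mathcal M_{0,n}}(\mathbb F_q)$.* arXiv:1811.12097.

[Ba] M. Bagnarol. *Betti numbers of stable map spaces to Grassmannians.* arXiv:1911.05674.

[BM] K. Behrend, Yu. Manin. *Stacks of stable maps and Gromov–Witten invariants.* Duke Math. J., 85:1 (1996), 1–60.

[BLL] F. Bergeron, G. Labelle, P. Leroux. *Combinatorial species and tree-like structures.* Cambridge University Press, 1998.

[EB] B. Ellis-Bloor. *Localization, cobordism, and twisted $\chi_y$-genera of $\overline{\mathcal M}_{0,n}$.* arXiv:2610.37628.

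[G] E. Getzler. *Operads and moduli spaces of genus 0 Riemann surfaces.* In: The Moduli Space of Curves, Progress in Math., vol. 129, Birkhäuser, 1995, 199–230.

[GP] E. Getzler, R. Pandharipande. *The Betti numbers of $\overline{\mathcal M}_{0,n}(r,d)$.* J. Algebraic Geom., 15 (2006), 709–732.

[JKM] D. M. Jackson, A. Kempf, A. H. Morales. *A robust generalization of the Legendre transform for QFT.* arXiv:1612.00462.

[Ke] S. Keel. *Intersection theory of moduli space of stable $n$-pointed curves of genus zero.* Trans. AMS, 330 (1992), 545–574.

[K] M. Kontsevich. *Enumeration of rational curves via torus actions.* In: The Moduli Space of Curves, Progress in Math., vol. 129, Birkhäuser, 1995, 335–368.

[M1] Yu. Manin. *Generating functions in algebraic geometry and sums over trees.* In: The Moduli Space of Curves, Progress in Math., vol. 129, Birkhäuser, 1995, 401–418.

[M2] Yu. Manin. *Stable maps of genus zero to flag spaces.* arXiv:math/9801005.

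[Z] W. Zhao. *Inversion problem, Legendre transform and inviscid Burgers' equations.* arXiv:math/0403020.
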